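\documentclass[aps,pra,amsmath,amsfonts,amssymb,twocolumn,nofootinbib]{revtex4}

\newcommand{\med}[1]{\left\langle #1 \right\rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Detecting quantum critical points at any temperature via quantum teleportation: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In [arXiv:2311.00105] Ribeiro and Rigolin used the teleportation fidelity to estimate the quantum critical points (QCPs) of spin-1/2 chains in a magnetic field, reaching an accuracy of $0.01$ by extrapolating low temperature data to $T=0$. Here we construct teleportation based detectors that need neither low temperatures nor extrapolation. For the XY model with any nonzero anisotropy, we prove that a two-spin signal changes sign exactly at the critical field, and nowhere else, at every $T$. A three-spin version gives the ground state phase from a single unknown temperature, with no coupling constant as input. The XX model obeys a similar exact relation with one temperature derivative, and we prove that no polynomial in local correlation functions at a single temperature can replace it. For the XXZ model, heralded teleportation in a window of $2\ell+1$ spins locates the saturation QCP at every $T$, with an explicit error bound that decays factorially in $\ell$ and does not rely on integrability. The same protocol reaches the second QCP of this model, but only with the known phase boundary as input.
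\end{abstract}

\maketitle

\section{Introduction}

The ground state of a many-body system can change its character when a parameter of the Hamiltonian passes through a particular value. This change is a quantum phase transition (QPT) and that value is a quantum critical point (QCP) \cite{sac99}. Both notions refer to $T=0$, while experiments are done at $T>0$. It is therefore important to know how well a few spins of a thermal system can reveal a QCP.

Thermal quantum discord was an early and successful tool for this task \cite{wer10}. Ribeiro and Rigolin later proposed a detector with a direct operational meaning: the fidelity with which two neighboring spins teleport a qubit \cite{pav23}. In Ref.~\cite{further} they applied it to the XXZ, XY, and Ising chains in a field. Except at the anisotropy transition of the XY model, the feature that marks the QCP broadens and drifts as $T$ grows. They followed the extrema of the derivatives of the fidelity for $kT\leq 0.5$ (XXZ) or $kT\leq 0.1$ (XY), where $k$ is Boltzmann's constant, and extrapolated to $T=0$. The fits gave the QCPs within $0.01$. The fidelity also shows cusps where there is no QPT. Later versions, with an internal input qubit \cite{internal} or with short chains \cite{small}, use the same extrapolation.

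Local markers that do not drift are known when the QCP has an extra symmetry. This is the case for the XXZ chain at zero field \cite{pav23} and for the anisotropy transition \cite{further}. According to Ref.~\cite{comparative}, symmetry also explains the robustness of the coherence spectrum of Ref.~\cite{li20}. For the Ising chain the same role is played by self-duality \cite{pfe70,zha19}. Other finite temperature signatures use an observable that extends over the whole chain \cite{bar18} or the long time decay of dynamical correlations \cite{cse26}.

One can also estimate all the couplings from copies of the thermal state \cite{bai19,ans21,learn26} and then consult the phase diagram, if it is known. We compare with this approach in Sec.~\ref{secDis}.

In this work we obtain static and local markers that stay at the QCP for all $T$. For the XY model they are exact along the whole critical line $\lambda=1$ [Eqs.~(\ref{sumrule}), (\ref{det}), and (\ref{xxrule})]. For the saturation QCP of the XXZ model the error decreases factorially with the number of measured spins [Eq.~(\ref{bias})]. Our result for the second QCP of the XXZ model is weaker, as we explain at the end of Sec.~\ref{secXXZ}. All results are analytical and refer to infinite chains.

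\section{The teleportation based detectors}
\label{tool}

Alice and Bob hold two spins, $A$ and $B$, of a chain in the state $\varrho=e^{-\beta H}/Z$, with $\beta=1/kT$ and $0<T<\infty$. Alice makes a Bell measurement on $A$ and an external input qubit. Bob then applies a correction from the set $S_j$ that would give perfect teleportation if they shared the Bell state $|j\rangle$ \cite{ben93,further}. We use $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$ and $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$, where $|0\rangle$ is spin up.

Averaged over Alice's results, the protocol is a Pauli channel whose probabilities are the weights of the four Bell states in the shared pair \cite{bow01}. For the input $|\chi\rangle=(|0\rangle+e^{i\chi}|1\rangle)/\sqrt2$ and any state of the pair, the mean fidelity $\overline F$ therefore satisfies
\begin{equation}
2\overline F-1=\med{\sigma^x_A\sigma^x_B}\cos^2\chi\pm\med{\sigma^y_A\sigma^y_B}\sin^2\chi ,
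\label{fid}
\end{equation}
with the upper sign for $S_{\Psi^+}$ and the lower sign for $S_{\Phi^+}$. For the input $|0\rangle$, Alice finds $\Phi^+$ or $\Phi^-$ with total probability
\begin{equation}
Q_\Phi=(1+\med{\sigma^z_A})/2.
\label{Q}
\end{equation}
With nearest neighbors, these data give $z=\med{\sigma^z_j}$, $xx=\med{\sigma^x_j\sigma^x_{j+1}}$, and $yy=\med{\sigma^y_j\sigma^y_{j+1}}$.

At $T>0$ the local correlation functions of a finite range chain are analytic in the couplings \cite{ara69}. A cusp in the optimized fidelity can then only come from a switch of the optimal setting. For this reason we do not optimize. We look instead for combinations of the data that cross a fixed value at the QCP.

We will also use two variants in which other spins are measured first, as in controlled teleportation \cite{kar98} and localizable entanglement \cite{ver04}.

In the \textit{controlled} protocol, Alice and Bob hold spins $j-1$ and $j+1$. Spin $j$ is measured in the $\sigma^z$ basis, and Bob applies $\sigma^z$ to his spin if the result is $-1$. The two correlation functions in Eq.~(\ref{fid}) then become $xzx=\med{\sigma^x_{j-1}\sigma^z_j\sigma^x_{j+1}}$ and $yzy=\med{\sigma^y_{j-1}\sigma^z_j\sigma^y_{j+1}}$.

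In the \textit{heralded} protocol, which we use for the XXZ model, we fix a window $W=\{-\ell,\ldots,\ell\}$ with $\ell\geq1$. Alice holds spin $0$ and Bob holds spin $r$, with $1\leq r\leq\ell$. The other spins of $W$ are measured in the $\sigma^z$ basis, and the run is kept if they are all up. Let $p_r$ be the probability of keeping a run and $\overline F_r$ the mean fidelity of the kept runs for $\chi=0$ and $S_{\Psi^+}$.

Let $\rho_W$ be the reduced state of the window, $|\!\Uparrow\rangle$ its fully polarized state, and $|e_r\rangle$ the state with only spin $r$ down. We define
\begin{equation}
a=\langle\Uparrow\!|\rho_W|\!\Uparrow\rangle,\qquad c_r=\langle e_r|\rho_W|e_0\rangle .
\end{equation}
The numbers $a$ and $c_0$ are probabilities of $\sigma^z$ outcomes. For the XXZ model $\rho_W$ is real, reflection symmetric, and commutes with the magnetization. Hence $c_r=c_{-r}$, and Eq.~(\ref{fid}) gives $p_r(2\overline F_r-1)=2c_r$. Our heralded detector is
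\begin{eqnarray}
K_\ell&=&\frac1a\Big[c_0+\sum_{r=1}^{\ell}(-1)^rp_r(2\overline F_r-1)\Big]\nonumber\\
&=&\frac1a\sum_{r=-\ell}^{\ell}(-1)^rc_r .
\label{K}
\end{eqnarray}
Its definition contains neither $T$ nor any coupling constant.

\section{The XXZ model in a longitudinal field}
\label{secXXZ}

In the units of Ref.~\cite{further}, the Hamiltonian is
\begin{equation}
H=\sum_j\Big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}-\frac h2\sigma^z_j\Big).
\label{Hxxz}
\end{equation}
We fix $h>0$ and vary $\Delta$. The ground state is fully polarized up to the saturation QCP $\Delta_1=h/4-1$. It becomes an Ising-like antiferromagnet at the solution $\Delta_2$ of $h=h_2(\Delta)$, where \cite{yan66}
\begin{equation}
h_2(\cosh\eta)=4\sinh\eta\sum_{j=-\infty}^{\infty}\frac{(-1)^j}{\cosh(j\eta)} .
\label{h2}
\end{equation}

We will show that $K_\ell$ is very close to
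\begin{equation}
q=e^{-\beta(h-4\Delta-4)}=e^{4\beta(\Delta-\Delta_1)},
\label{q}
\end{equation}
the Boltzmann factor of the softest magnon. This factor equals one at $\Delta_1$ for every $T$. The argument combines Widom's idea of inserting a test particle \cite{wid63} with the random walk representation of the Heisenberg model \cite{gin68}.

We rotate every odd spin by $\pi$ about the $z$ axis, which removes the factor $(-1)^r$ from the second line of Eq.~(\ref{K}). With $n_j=(1-\sigma^z_j)/2$, and up to a constant, the Hamiltonian becomes
\begin{eqnarray}
H&=&\sum_j\big[-2(\sigma^+_j\sigma^-_{j+1}+\sigma^-_j\sigma^+_{j+1})\nonumber\\
&&\qquad+(h-4\Delta)n_j+4\Delta n_jn_{j+1}\big].
\label{Hgas}
\end{eqnarray}
The thermal state of an infinite finite range chain is unique \cite{ara75}. We may thus restrict Eq.~(\ref{Hgas}) to the open chain $\{-L,\ldots,L\}$ and let $L\to\infty$ at the end.

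By a \textit{walker} we mean a continuous time random walk on the integers, for $0\leq t\leq\beta$, that jumps to each neighboring site at rate $2$. For a walker $X$ starting at $0$, we define
\begin{equation}
\epsilon_\ell=\Prob(|X_\beta|\geq\ell)=2e^{-4\beta}\sum_{r\geq\ell}I_r(4\beta),
\end{equation}
where $I_r$ is a modified Bessel function. It obeys
\begin{equation}
\epsilon_\ell\leq\frac{2(2\beta)^\ell}{\ell!},\qquad
\epsilon_\ell\leq2e^{-\ell^2/(8\beta+2\ell/3)}.
\label{eps}
\end{equation}
The first bound holds because $X_\beta\geq\ell$ requires at least $\ell$ jumps to the right, whose number is Poisson with mean $2\beta$. The second is Bernstein's inequality for unit jumps and variance $4\beta$.

Let $|C\rangle$ be the state whose down spins occupy a set $C$ of $n$ sites. If we expand $e^{-\beta H}|C\rangle$ in the hopping term, a history with $m$ jumps at given times has weight $2^me^{-\beta(h-4\Delta)n-V}$. Here $V$ is $4\Delta$ times the total time that pairs of particles spend at distance one. We set $V=+\infty$ if two particles meet or one leaves the chain. For $n$ independent walkers the same history has probability density $2^me^{-4\beta n}$. Therefore
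\begin{equation}
\langle C'|e^{-\beta H}|C\rangle=q^{n}\,\mathbb E\big[e^{-V}\mathbf 1(C\to C')\big],
\label{FK}
\end{equation}
where the walkers start on $C$ and the indicator requires them to end on $C'$.

Walkers that never meet keep their order. So for $C'=C$ each walker returns to its own starting site, and we call its path a \textit{loop}. The quantity
\begin{equation}
Za=\sum_{C\cap W=\emptyset}\langle C|e^{-\beta H}|C\rangle
\label{Za}
\end{equation}
is then the total weight of all families of loops that start outside $W$. Dividing these nonnegative weights by $Za$ defines a probability distribution $\mathbb P$ on such families.

Similarly, $(-1)^rZc_r$ is the sum of $\langle C\cup\{r\}|e^{-\beta H}|C\cup\{0\}\rangle$ over the same sets $C$. No site of $C$ lies between $0$ and $r$. Hence the walker that starts at $0$ ends at $r$, and all the others form loops. Summing over $r$ gives
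\begin{equation}
K_\ell=q\,\mathbb E[J],\qquad J=e^{-U}\mathbf 1(|X_\beta|\leq\ell).
\label{insert}
\end{equation}
The average is over a walker $X$ starting at $0$ and an independent family of loops drawn from $\mathbb P$. The quantity $U$ is the increase of $V$ when $X$ is added to the family.

A particle has at most two neighbors. Adding one path to a family thus multiplies $e^{-V}$ by at most
\begin{equation}
\kappa=\max(1,e^{-8\beta\Delta}).
\end{equation}
In particular $0\leq J\leq\kappa$. The same fact implies that, for any site $y\notin W$ and any set of paths $\mathcal A$,
\begin{eqnarray}
&&\mathbb P(\mbox{a loop starts at $y$ and lies in $\mathcal A$})\nonumber\\
&&\qquad\leq\kappa q\,\Prob(Y\in\mathcal A,\;Y_\beta=y),
\label{remove}
\end{eqnarray}
where $Y$ is a walker starting at $y$. To see this, delete the loop at $y$ and note that the total weight of the remaining families is at most $Za$.

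We now bound the probability that $X$ \textit{touches} a loop, i.e., that they are at distance one at some time. Take $y\geq\ell+1$ and let $\tau$ be the first time at which $Y_t-X_t=1$. Consider the path that equals $X_t$ for $t\leq\tau$ and $Y_t-1$ for $t>\tau$. By the strong Markov property, it is a walker starting at $0$. If $\tau\leq\beta$ and $Y_\beta=y$, it ends at $y-1$. Thus
\begin{equation}
\Prob(\tau\leq\beta,\;Y_\beta=y)\leq\Prob(X_\beta=y-1).
\label{switch}
\end{equation}
We apply Eq.~(\ref{remove}) to the set of paths that touch $X$, average over $X$, and use Eq.~(\ref{switch}). Summing over $y\geq\ell+1$ and adding the mirror contribution of $y\leq-\ell-1$, we find that $X$ touches some loop with probability at most $\kappa q\epsilon_\ell$.

If $X$ touches a loop, then $|J-1|\leq\kappa$. If it does not, then $J=1$, unless $X$ ends outside $W$ or leaves the chain, in which case $J=0$. The first exception has probability at most $\epsilon_\ell$, and the probability of the second vanishes as $L\to\infty$. In this limit
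\begin{equation}
|K_\ell/q-1|\leq\mathbb E|J-1|\leq(1+\kappa^2q)\,\epsilon_\ell
\label{general}
\end{equation}
for all real $\Delta$ and $h$ and all $T>0$. For $\Delta\geq0$ we have $\kappa=1$ and $J\leq1$, which gives the main result of this section,
\begin{equation}
q\,[1-(1+q)\epsilon_\ell]\;\leq\;K_\ell\;\leq\;q .
\label{main1}
\end{equation}

Let us turn Eq.~(\ref{main1}) into an error bound for the QCP. We assume $h\geq4$, which includes the fields $h=6$ and $h=12$ of Ref.~\cite{further}, and choose $\ell$ such that $\epsilon_\ell\leq1/8$. The upper bound shows that $K_\ell<1$ for all $0\leq\Delta<\Delta_1$. The lower bound exceeds one when
\begin{equation}
q-1-q(1+q)\epsilon_\ell>0.
\end{equation}
The left side is concave in $q$, and it is positive at $q=1+4\epsilon_\ell$ and at $q=1/(2\epsilon_\ell)$. Using Eq.~(\ref{q}), we conclude that $K_\ell>1$ whenever
\begin{equation}
kT\epsilon_\ell\leq\Delta-\Delta_1\leq\frac{kT}{4}\ln\frac{1}{2\epsilon_\ell}.
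\end{equation}
Hence the smallest $\Delta\geq0$ at which $K_\ell=1$, which we call $\Delta^*$, satisfies
\begin{equation}
0\leq\Delta^*-\Delta_1\leq kT\epsilon_\ell\leq\frac{4}{\ell!}\Big(\frac{2}{kT}\Big)^{\ell-1}.
\label{bias}
\end{equation}
For $0<h<4$, Eq.~(\ref{general}) still places all crossings in a bounded range of $\Delta$ within $O(\epsilon_\ell)$ of $\Delta_1$.

We can also bound the fraction of runs that are kept. Delete from the families that make up $Z$ all loops starting inside $W$. Each site hosts at most one, and a walker returns with probability $e^{-4\beta}I_0(4\beta)$. As in Eq.~(\ref{remove}), we get
\begin{equation}
p_r\geq a\geq\big[1+\kappa q\,e^{-4\beta}I_0(4\beta)\big]^{-(2\ell+1)}.
\label{rate}
\end{equation}

For example, take $kT=2$, four times the highest temperature in the fits of Ref.~\cite{further}. The bound (\ref{bias}) is then $4/\ell!$, and at the QCP the bracket in Eq.~(\ref{rate}) is less than $1.309$. With $\ell=6$ the error is below $0.006$ and more than $3\%$ of the runs are kept. With $\ell=8$ the error is below $10^{-4}$ and more than $1\%$ are kept.

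The derivation did not use integrability. Suppose that $\Delta\geq0$ and that we add $\sum_j\sum_{s=2}^Rv_s\sigma^z_j\sigma^z_{j+s}$ to $H$, with $v_s\geq0$. The magnons still repel each other, so saturation occurs when the softest magnon has zero energy, at $\Delta_1=h/4-1-\sum_sv_s$. Paths now touch at distance $R$, and $y-1$ becomes $y-R$ in Eq.~(\ref{switch}). For $\ell\geq R$, Eq.~(\ref{main1}) then holds with $q=e^{4\beta(\Delta-\Delta_1)}$ and with $\epsilon_{\ell+1-R}$ in place of $\epsilon_\ell$.

We finally consider $\Delta_2$. Let $K'_\ell$ be given by Eq.~(\ref{K}) without the factor $(-1)^r$. Then $K'_\ell=q\,\mathbb E[(-1)^{X_\beta}J]$, while $\mathbb E[(-1)^{X_\beta}]=e^{-8\beta}$. Let $K''_\ell$ be given by Eq.~(\ref{K}) with up and down exchanged, which amounts to $h\to-h$. At fixed $T$ and $h$, and uniformly in any bounded range of $\Delta$, Eq.~(\ref{general}) gives
\begin{eqnarray}
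\ln K_\ell&=&\beta(4\Delta+4-h)+O(\epsilon_\ell),\nonumber\\
\ln K'_\ell&=&\beta(4\Delta-4-h)+O(\epsilon_\ell),\\
\ln K''_\ell&=&\beta(4\Delta+4+h)+O(\epsilon_\ell).\nonumber
\end{eqnarray}
The measured quantities
\begin{equation}
\hat h=\frac{4\ln(K''_\ell/K_\ell)}{\ln(K_\ell/K'_\ell)},\qquad
\hat\Delta=\frac{\ln(K'_\ell K''_\ell)}{\ln(K_\ell/K'_\ell)}
\label{hat}
\end{equation}
thus equal $h$ and $\Delta$ up to $O(\epsilon_\ell)$. By Jacobi's theta function identities, the sum in Eq.~(\ref{h2}) equals $\prod_{n\geq1}\tanh^2(n\eta/2)$, so $h_2$ has a positive derivative for $\Delta>1$. For large $\ell$ the signal $\hat h-h_2(\hat\Delta)$ therefore changes sign within $O(\epsilon_\ell)$ of $\Delta_2$, at any fixed and unknown temperature.

This last result is weaker than Eq.~(\ref{bias}), because the signal contains the zero temperature solution (\ref{h2}). It tells us when an uncalibrated chain crosses $\Delta_2$, but it does not determine that phase boundary independently. It is also practical only at high $T$, since windows with all spins down are otherwise very rare.

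\section{The XY, Ising, and XX models}
\label{secXY}

The XY chain in a transverse field is given by
\begin{eqnarray}
H&=&-\frac\lambda4\sum_j\big[(1+\gamma)\sigma^x_j\sigma^x_{j+1}+(1-\gamma)\sigma^y_j\sigma^y_{j+1}\big]\nonumber\\
&&-\frac12\sum_j\sigma^z_j,
\label{Hxy}
\end{eqnarray}
with $\lambda>0$ and $|\gamma|\leq1$. The Ising model corresponds to $|\gamma|=1$ and the XX model to $\gamma=0$. For $\lambda<1$ the ground state is a paramagnet. For $\lambda>1$ it is a ferromagnet along $x$ if $\gamma>0$ and along $y$ if $\gamma<0$.

Write $u=\cos\phi$, let $\int$ stand for $\int_{-\pi}^{\pi}d\phi/2\pi$, and define
\begin{eqnarray}
w&=&1+\lambda u+i\gamma\lambda\sin\phi,\qquad\omega=|w|,\\
f&=&\frac{\tanh(\beta\omega/2)}{\omega},\qquad G_m=\int e^{-im\phi}\,wf .
\label{G}
\end{eqnarray}
The free fermion solution \cite{lie61,bar71} states that $z=G_0$, $xx=G_1$, $yy=G_{-1}$, $xzx=-G_2$, and $yzy=-G_{-2}$.

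We combine the teleportation data into four quantities,
\begin{eqnarray}
A_0&=&(xx-yy)/2,\nonumber\\
B_0&=&z-(xx+yy)/2,\nonumber\\
A_1&=&(yzy-xzx)/4,\\
B_1&=&(xx+yy-z)/2+(xzx+yzy)/4.\nonumber
\end{eqnarray}
From Eq.~(\ref{G}), $A_m=\int u^m\sin\phi\,(\mathrm{Im}\,w)f$ and $B_m=\int u^m(1-u)(\mathrm{Re}\,w)f$. Since $\sin^2\phi=(1-u)(1+u)$, both integrands contain the nonnegative weight $(1-u)f$. In terms of its moments $\nu_m=\int u^m(1-u)f$,
\begin{equation}
A_m=\gamma\lambda(\nu_m+\nu_{m+1}),\qquad B_m=\nu_m+\lambda\nu_{m+1}.
\label{AB}
\end{equation}
At $\lambda=1$ these two expressions are proportional, with a factor that does not depend on $T$. This leads to three detectors for $\gamma\neq0$.

The first one uses the original two-spin protocol. Alice teleports the state $|\chi\rangle$ with $\cos2\chi=\gamma$ and Bob uses $S_{\Phi^+}$. In separate runs she measures $Q_\Phi$. They compute
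\begin{equation}
\mathcal D=(2\overline F-1)-\gamma(2Q_\Phi-1).
\end{equation}
By Eqs.~(\ref{fid}) and (\ref{Q}) we have $\mathcal D=A_0-\gamma B_0$, and Eq.~(\ref{AB}) gives the sum rule
\begin{equation}
\mathcal D=\frac{1+\gamma}2\,xx-\frac{1-\gamma}2\,yy-\gamma z=\gamma(\lambda-1)\,\nu_0 .
\label{sumrule}
\end{equation}
The moment $\nu_0$ is positive. Thus, \textit{for every $\gamma\neq0$ and every temperature, $\mathcal D$ changes sign at $\lambda=1$ and has no other zero.}

For $\gamma=1$ this zero is the equality $xx=z$ that follows from self-duality \cite{pfe70}. For $0<|\gamma|<1$ the Kramers-Wannier map does not preserve Eq.~(\ref{Hxy}), and to our knowledge the sum rule has not been noted before. Since $\mathcal D$ is linear in the state, it keeps its sign even if $T$ fluctuates from run to run.

The size of the signal is also under control. We have $\omega\leq1+\lambda$, the function $f$ decreases with $\omega$, and $\int(1-u)=1$. Hence
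\begin{equation}
|\mathcal D|\geq|\gamma|\,\frac{|\lambda-1|}{1+\lambda}\,\tanh\frac{1+\lambda}{2kT}.
\label{size}
\end{equation}
One run with each input yields a variable in $[-2,2]$ whose mean is $\mathcal D$. By Hoeffding's inequality, the average over $N$ independent pairs of runs has the wrong sign with probability at most $e^{-N\mathcal D^2/8}$. To resolve a distance $\delta\leq1$ from the QCP with fixed confidence, a number of runs of order $[1+(kT)^2]/(\gamma\delta)^2$ is enough. A higher temperature costs more runs but adds no bias.

The second detector does not require $\gamma$ to be known. Consider the two-spin ratio
\begin{equation}
\mathcal R=\frac{B_0}{A_0}=\frac{2z-xx-yy}{xx-yy}.
\end{equation}
With $\bar u=\nu_1/\nu_0$, which lies in $(-1,1)$, Eq.~(\ref{AB}) gives
\begin{equation}
\gamma\mathcal R=1+\frac{1-\lambda}{\lambda(1+\bar u)} .
\label{ratio}
\end{equation}
All isotherms of $\mathcal R$ therefore pass through the point $\lambda=1$, $\mathcal R=1/\gamma$.

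To exclude other crossings, note that $\partial_\beta\ln f=\omega/\sinh(\beta\omega)$. So $\partial_\beta\bar u$ is the covariance of $u$ and $\omega/\sinh(\beta\omega)$ in the distribution $(1-u)f/\nu_0$. Moreover,
\begin{equation}
d\omega^2/du=2\lambda\,[1+\lambda(1-\gamma^2)u].
\end{equation}
If $\lambda(1-\gamma^2)\leq1$, then $\omega$ increases strictly with $u$, the covariance is negative, and $\bar u$ is strictly monotonic in $T$. In this range, which contains all $\lambda\leq1$, two isotherms meet only at $\lambda=1$. Hence \textit{the first crossing of any two isotherms of $\mathcal R$, as $\lambda$ increases, is exactly the QCP.} The two temperatures need not be known. This resembles Binder's crossing method \cite{bin81}, with the temperature in place of the system size and with no corrections to scaling.

The third detector uses the controlled protocol and a single temperature. From Eq.~(\ref{AB}),
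\begin{equation}
\mathcal M=A_0B_1-A_1B_0=\gamma\lambda(\lambda-1)(\nu_0\nu_2-\nu_1^2).
\label{det}
\end{equation}
The last factor is $\nu_0^2$ times the variance of $u$, so it is positive. Thus $\mathcal M$ has the sign of $\gamma(\lambda-1)$, while $A_0$ has the sign of $\gamma$. Neither quantity contains an adjustable parameter. Together they give the ground state phase at any $T$, as shown in Table~\ref{tab}.

\begin{table}[!ht]
\caption{\label{tab}Ground state phase of the XY model with $\gamma\neq0$, read from three spins at any temperature.}
\begin{ruledtabular}
\begin{tabular}{ll}
Thermal data & Phase at $T=0$\\ \hline
$A_0\mathcal M<0$ & paramagnet\\
$\mathcal M=0$ & critical ($\lambda=1$)\\
$A_0>0$ and $\mathcal M>0$ & ferromagnet along $x$\\
$A_0<0$ and $\mathcal M<0$ & ferromagnet along $y$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The sign change of $A_0$ at $\gamma=0$ is the origin of the temperature independent cusp found in Ref.~\cite{further}. It occurs for every $\lambda$, although it marks the anisotropy transition only for $\lambda>1$. The sign of $A_0\mathcal M$ on either side tells the two cases apart.

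It remains to treat the XX model, where $\mathcal D$, $A_0$, and $\mathcal M$ vanish identically. Now $wf=\tanh[\beta(1+\lambda u)/2]$. Define the positive function $s=(\beta/2)\cosh^{-2}[\beta(1+\lambda u)/2]$. An integration by parts and a direct differentiation give
\begin{eqnarray}
xx&=&\lambda\int(1-u^2)\,s,\\
T\partial_T(z-xx)&=&-\int(1-u)(1+\lambda u)\,s .
\end{eqnarray}
Adding the two equations, we obtain
\begin{equation}
xx+T\partial_T(z-xx)=(\lambda-1)\int(1-u)\,s .
\label{xxrule}
\end{equation}
The left side involves only two-spin data and has the sign of $\lambda-1$ at every $T$. The same is true of its integral over $\ln T$ between any two temperatures, so only ratios of temperatures must be known. In Appendix~\ref{apA} we show that no polynomial in local correlation functions at a single temperature, with fixed coefficients, has this property. In Appendix~\ref{apB} we extend Eq.~(\ref{sumrule}) to free fermion chains of any finite range.

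\section{Discussion}
\label{secDis}

On the theoretical side, the present detectors differ from those of Refs.~\cite{further,internal,small} in what they follow. A rounded singularity of the ground state has a position that depends on $T$. The signals (\ref{sumrule}), (\ref{det}), and (\ref{xxrule}) are instead proportional to $1-\lambda$, the signed energy of the mode that becomes gapless. The temperature only changes a prefactor, which never vanishes. The same holds for $\ln K_\ell$ as $\ell\to\infty$, with the magnon energy $h-4\Delta-4$.

The price is that each detector is built for a family of models. The extrapolation of Ref.~\cite{further} can be tried on any chain, although without an error bound. For an estimate of $\Delta_2$ that does not use Eq.~(\ref{h2}), we have not improved on it.

Hamiltonian learning \cite{bai19,ans21} is also more general, and Ref.~\cite{learn26} reports a sample optimal algorithm for chains at any temperature. We claim no advantage over it in the number of samples, and Eq.~(\ref{hat}) is itself a simple learning formula. Our other results are closed relations that a thermal state obeys on each side of a QCP, and they are tested without reconstructing the couplings. For the XY model they involve only two or three spins, whatever the temperature and the desired accuracy.

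On the experimental side, $\mathcal D$ and $\mathcal R$ need the same operations as the protocol of Ref.~\cite{further}, with two or three fixed input states and no numerical derivatives. The controlled and heralded protocols add only $\sigma^z$ measurements. By Eq.~(\ref{eps}), a bias $\delta$ at fixed $T$ requires $\ell=O[\ln(1/\delta)/\ln\ln(1/\delta)]$. By Eq.~(\ref{rate}), the cost of heralding then grows more slowly than any power of $1/\delta$. All our bounds assume ideal operations that are fast compared with the dynamics of the chain, and a return to equilibrium between runs.

\section{Conclusion}

We showed that teleportation data can locate QCPs without cooling the chain and without extrapolating to $T=0$. For the XY, Ising, and XX models, the critical field is the only zero of an explicit two-spin signal at every temperature. For nonzero anisotropy, three spins at one unknown temperature determine the ground state phase. For the XXZ model, and for its extensions with longer range repulsion, heralded teleportation locates the saturation QCP with a factorially small error.

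Two questions remain open. One is to find a detector of similar accuracy for $\Delta_2$ that does not use the Bethe ansatz. The other is whether a local sum rule like Eq.~(\ref{sumrule}) exists at Ising transitions of interacting chains that are not self-dual.

\appendix

\section{No exact polynomial detector for the XX model}
\label{apA}

Let $\Pi$ be a polynomial in finitely many local correlation functions of the XX chain, with coefficients independent of $\lambda$ and $T$. We prove that if $\Pi$ vanishes at $\lambda=1$ for all $T$ in some interval, then it vanishes for all $\lambda$ and $T$.

By Wick's theorem, every local correlation function is a fixed polynomial in the $G_m=G_{-m}$ \cite{lie61,bar71}. After an invertible linear change of variables, $\Pi$ is therefore a polynomial in $\mu=(\mu_0,\ldots,\mu_R)$ for some $R$, where
\begin{equation}
\mu_m=\int y^m\tanh[\beta(1+\lambda u)/2],\qquad y=1+u .
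\end{equation}
It is enough to show that this polynomial is identically zero.

At $\lambda=1$ the integrand contains $\tanh(\beta y/2)$, with $0\leq y\leq2$. Its pole parts are $2/(\beta y-i\pi n)$, with $n$ odd. If we subtract those with $|n|\leq n_0$, the rest contributes to $\mu_m$ a function analytic in the disk $|\beta|<\pi n_0/2$. Put $y_n=i\pi n/\beta$ and write $y^m=(y^m-y_n^m)+y_n^m$. Since $\int(1-ty)^{-1}=(1-2t)^{-1/2}$, the $n$th pole part contributes a polynomial in $1/\beta$ plus
\begin{equation}
-\frac{2y_n^m}{i\pi n}\Big(1-\frac{2\beta}{i\pi n}\Big)^{-1/2}.
\end{equation}

These square roots have distinct branch points $\beta=i\pi n/2$. Fix $\beta_0$ in the given interval and take $n_0$ as large as needed. Analytic continuation along a closed path from $\beta_0$ that avoids the origin can reverse the signs of any chosen finite set of roots. Reversing the $n$th root adds to $\mu(\beta_0)$ the vector
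\begin{equation}
\xi_n=b_n\,\xi(y_n),\qquad \xi(y)=(1,y,\ldots,y^R),
\end{equation}
with $b_n\neq0$. The identity $\Pi=0$ survives the continuation. Hence
\begin{equation}
\Pi\Big(\mu(\beta_0)+\sum_{n\in E}\xi_n\Big)=0
\label{subset}
\end{equation}
for every finite set $E$ of odd integers.

Suppose that $\Pi$ has degree $d\geq1$, and let $\Pi_d$ be the symmetric multilinear form of its highest degree part. Take $d$ distinct odd integers $n_1,\ldots,n_d$ and sum Eq.~(\ref{subset}) over all subsets $E$ of them with the sign $(-1)^{d-|E|}$. This $d$th finite difference gives
\begin{equation}
d!\,\Pi_d(\xi_{n_1},\ldots,\xi_{n_d})=0 .
\end{equation}
So the polynomial $\Pi_d(\xi(t_1),\ldots,\xi(t_d))$ vanishes when $t_1,\ldots,t_d$ range over $d$ disjoint infinite subsets of the points $y_n$. It must then vanish identically. The vectors $\xi(t)$ span $\mathbb C^{R+1}$, and so $\Pi_d=0$, a contradiction. Thus $\Pi$ is constant, and the constant is zero.

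Up to a sublattice rotation and an energy scale, the XX chain is the model (\ref{Hxxz}) with $\Delta=0$ and $h=4/\lambda$. The condition $K_\ell=1$ is linear in the state. For this model, then, neither $K_\ell$ nor any other polynomial condition on a finite window can be exact at all temperatures.

\section{Sum rule for free fermion chains of longer range}
\label{apB}

Let $O_j^{(0)}=\sigma^z_j$ and, for $m>0$,
\begin{equation}
O_j^{(m)}=\sigma^x_j\prod_{l=j+1}^{j+m-1}(-\sigma^z_l)\,\sigma^x_{j+m}.
\end{equation}
Define $O_j^{(-m)}$ in the same way with $y$ in place of $x$. The generalized XY model \cite{suz71} is $H=-\frac12\sum_j\sum_{|m|\leq R}t_mO_j^{(m)}$, with real $t_m$. Its correlation functions $G_m=\langle O_j^{(m)}\rangle$ are given by Eq.~(\ref{G}) with $w(\phi)=\sum_mt_me^{im\phi}$.

We can write
\begin{equation}
w=w(\pi)+(1+u)\,g_1(u)+i\sin\phi\;g_2(u),
\end{equation}
where $g_1$ and $g_2$ are real polynomials of degree less than $R$ that do not depend on the field $t_0$. Define real coefficients $\alpha_m$ by
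\begin{equation}
\alpha(\phi)=\sum_{|m|\leq R}\alpha_me^{im\phi}=(1-u)\,g_2-i\sin\phi\;g_1 .
\end{equation}
In $\mathrm{Re}(\alpha^*w)$ the two terms containing $g_1g_2$ cancel, while $\mathrm{Im}(\alpha^*w)$ is odd in $\phi$. Therefore
\begin{equation}
\sum_{|m|\leq R}\alpha_mG_m=w(\pi)\int(1-u)\,g_2f .
\label{range}
\end{equation}

The left side is a combination of the correlation functions of $R+1$ spins, with coefficients independent of the field and of $T$. It vanishes at every temperature at the critical field where the gap closes at $\phi=\pi$. If $g_2$ is nonzero and does not change sign on $[-1,1]$, it vanishes at no other field. The replacement $t_m\to(-1)^mt_m$, $G_m\to(-1)^mG_m$ treats a gap closing at $\phi=0$. For the XY model $g_1=\lambda$ and $g_2=\gamma\lambda$, and Eq.~(\ref{range}) is Eq.~(\ref{sumrule}) multiplied by $-\lambda$.

\end{document}
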